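# A short proof of 2-indivisibility in $K_2$ of the curves $y^2=x(x+1)(x+u^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dummigan, Golyshev, de Jeu and Kerr bounded the 2-divisibility, modulo torsion, of an explicit element in $K_2$ of these curves and of its 2-adic regulator. We give a short proof of a stronger statement: under their hypotheses the regulator is never divisible by 2. So their index $\iota_{u,2}$, previously known to be 1 or 2, is always 1. We also give a short proof of their description of the 2-torsion in a Selmer group, and derive their Bloch–Kato formula without the unknown index.

## 1. Results

Let $u\in\mathbb Q\setminus\{0,\pm1\}$ and let $E$ be the elliptic curve $y^2=x(x+1)(x+u^2)$. Its points of order two are
$$P=(0,0),\qquad P'=(-1,0),\qquad Q=(-u^2,0).$$

Let $K=K_2^T(E)$ be the image of $K_2(E)$ in $K_2(\mathbb Q(E))$. It is the kernel of the tame symbols at the closed points of $E$. Let $K_{\rm int}\subset K$ be the image of $K_2(\mathcal E)$, for a regular proper flat model $\mathcal E/\mathbb Z$. It is the kernel of the tame symbols along all prime divisors of $\mathcal E$ [LJ, Prop. 4.1]. Put
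$$T=H^1_{\text{ét}}(E_{\overline{\mathbb Q}},\mathbb Z_2),\qquad H=H^1(\mathbb Q,T(2)),\qquad H_{\rm tf}=H/H_{\rm tors}.$$
Let $\operatorname{reg}:K\to H_{\rm tf}$ be the 2-adic regulator, recalled in §2. The element studied in [DGJK] is
$$\alpha=\{v,w\}+\{-1,h\},\qquad v=\frac{x+u^2}{y},\quad w=\frac{u(x+1)-y}{u(x+1)+y},\quad h=\frac{u(x+1)+y}{x+u}.$$

Call $u$ *admissible* if it is a positive integer, $u\equiv4\pmod 8$, and each odd prime dividing $u(u^2-1)$ does so to an odd power. Every admissible $u$ satisfies:

> $(*)$ Each of $1-u$, $1+u$ and $1-u^2$ has odd valuation at some odd prime.

### What was known

For admissible $u$, let $m_u=1$ if $u+1$ has a prime factor congruent to 3 modulo 4, and $m_u=2$ otherwise. The main indivisibility theorem [DGJK, Theorem 1] says:

1. $\operatorname{reg}(\alpha)\notin 2^{m_u}H_{\rm tf}$;
2. $\alpha\notin 2^{m_u}K+K_{\rm tors}$;
3. $2\alpha\in K_{\rm int}$, but $2\alpha\notin 2K_{\rm int}+(K_{\rm int})_{\rm tors}$.

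Their §10 gives a version for rational $u$ satisfying $(*)$, with an exponent depending on $u$, and with $4u\in\mathbb Z$ assumed in (3). I know of no other proof. Whether $\operatorname{reg}(\alpha)$ can be divisible by 2 is left open in [DGJK, §13], and [ABLR] still records the corresponding index as $\iota_{u,2}\in\{1,2\}$.

### What is new

**Theorem A.** *We have $\alpha\in K$, and $2\alpha\in K_{\rm int}$ if $4u\in\mathbb Z$. If $u$ satisfies $(*)$, then*
$$\operatorname{reg}(\alpha)\notin 2H_{\rm tf}+\operatorname{reg}(K_{\rm int}).$$

This gives (1) and (2) with $2$ in place of $2^{m_u}$, for every $u$ satisfying $(*)$. It also gives (3) when $4u\in\mathbb Z$: if $2\alpha-2\beta$ were torsion with $\beta\in K_{\rm int}$, then $\operatorname{reg}(\alpha)=\operatorname{reg}(\beta)$.

From [DGJK] we take the idea of evaluating $\alpha$, $\{-1,x\}$ and $\{-1,x+1\}$ at $Q$ and $P$. We add two observations.

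- The involution $[-1]$ fixes $P$ and $Q$ and acts as $-1$ on $H$. So the difference of the two evaluations is killed by 2.
- The image of $H_{\rm tors}$ under this difference has at most four elements, simply because $T$ has rank two.

The proof no longer needs the Merkurjev–Suslin theorem, the structure of $K_2(\mathbb Q)$, or the computation of $H_{\rm tors}$ from the Galois action on $E[4]$. A valuation argument replaces the case analysis on a desingularised plane model over $\mathbb Z$.

Theorem A is proved in §3. Sections 4 and 5 treat the two companion results, Theorems 2 and 3 of [DGJK]. No result of [DGJK] is assumed.

## 2. The regulator

For a $\mathbb Z[1/2]$-scheme or $\mathbb Z[1/2]$-algebra $X$, write $\mathcal H(X)=\varprojlim_n H^2_{\text{ét}}(X,\mu_{2^n}^{\otimes2})$. We use four standard facts.

**(a) Chern class.** There is a homomorphism $c:K_2(X)\to\mathcal H(X)$, natural in $X$. With a suitable choice of sign, on a field it sends $\{f,g\}$ to the cup product $(f,g)$ of Kummer classes [So, We].

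**(b) Hochschild–Serre.** There is an exact sequence, compatible with automorphisms of $E$,
$$0\to\mathcal H(\mathbb Q)\to\mathcal H(E)\xrightarrow{\ \pi\ }H\to0 .$$
Indeed, at each finite level the rational point $O$ splits off the bottom row of the spectral sequence. The terms $E_2^{0,2}=\mu_{2^n}(\mathbb Q)$ have inverse limit $0$, and the terms $E_2^{1,1}$ have inverse limit $H$ [Ta, §2].

Put $\rho=\pi\circ c:K_2(E)\to H$. The kernel of $K_2(E)\to K$ is torsion, because $K_2$ of a number field is torsion. By definition, $\operatorname{reg}$ is the map induced by $\rho$.

**(c) Evaluation.** Let $R\in E(\mathbb Q)$ have local parameter $t$, and let $z\in\mathcal H(E)$. Then $R^*z$ is the unique class in $\mathcal H(\mathbb Q)$ having the same image as $z$ in $\mathcal H(\mathbb Q((t)))$. This holds because $\mathcal H(\mathbb Q[[t]])=\mathcal H(\mathbb Q)$ and the surjection $G_{\mathbb Q((t))}\to G_{\mathbb Q}$ splits. Moreover $1+t\mathbb Q[[t]]$ is divisible. So over $\mathbb Q((t))$, a function that is a unit at $R$ has the same Kummer class as its value at $R$.

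**(d) Residues.** For each odd prime $p$ there is a residue map $\partial_p:\mathcal H(\mathbb Q)\to\mathbb F_p^\times\otimes\mathbb Z_2$. It kills the image of $\mathcal H(\mathbb Z_{(p)})$ and is the tame symbol on cup products [GS, §§6.8, 7.5]. In particular, $\partial_p(-1,a)=(-1)^{\operatorname{ord}_pa}$ is nontrivial exactly when $\operatorname{ord}_pa$ is odd.

## 3. Proof of Theorem A

### Step 1. Tame symbols

On $E$ we have $u^2(x+1)^2-y^2=(x+1)(u^2-x^2)$. So the line $y=u(x+1)$ meets $E$ in $P'$ and the two points $R_\pm=(\pm u,\,u(1\pm u))$. The line $y=-u(x+1)$ meets $E$ in their negatives. This gives the following table, which contains all zeros and poles of $v,w,h$. All of them are simple.

| | $O$ | $P'$ | $P$ | $Q$ | $R_+$ | $-R_+$ | $R_-$ | $-R_-$ |
|---|---|---|---|---|---|---|---|---|
| $v$ | $0$ | $\infty$ | $\infty$ | $0$ | $1$ | $-1$ | $-1$ | $1$ |
| $w$ | $-1$ | $-1$ | $1$ | $1$ | $0$ | $\infty$ | $0$ | $\infty$ |
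| $h$ | $\infty$ | $0$ | $1$ | $1+u$ | $1+u$ | $0$ | $\infty$ | $1$ |

Both $\{v,w\}$ and $\{-1,h\}$ have tame symbol $-1$ at $O,P',-R_+,R_-$, and $1$ elsewhere. Hence $\alpha\in K$.

Next, $v-v^{-1}=(u^2-x^2)/y$ and $w-w^{-1}=-4uy/(u^2-x^2)$. As observed in [DGJK], this gives
$$(v-v^{-1})(w-w^{-1})=-4u. \tag{3.1}$$
Suppose $4u\in\mathbb Z$, and let $\nu$ be the valuation along any prime divisor of $\mathcal E$. If $\nu(v)\ne0$, then $\nu(v-v^{-1})<0$. By (3.1), $\nu(w-w^{-1})>0$, so $w$ is a unit with residue $\pm1$. The same holds with $v$ and $w$ exchanged. Thus the tame symbol of $\{v,w\}$ at $\nu$ is always $\pm1$, and $2\alpha=2\{v,w\}\in K_{\rm int}$.

### Step 2. A homomorphism killed by 2

The map $Q^*-P^*:\mathcal H(E)\to\mathcal H(\mathbb Q)$ vanishes on $\mathcal H(\mathbb Q)$. By (b), it induces
$$\psi:H\to\mathcal H(\mathbb Q).$$

**Lemma 1.** *We have $2\psi=0$, and $\psi(H_{\rm tors})$ has at most four elements.*

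*Proof.* The involution $[-1]$ fixes $P$ and $Q$, so $\psi\circ[-1]^*=\psi$. It acts as $-1$ on $T$, and hence on $H$. Therefore $\psi=-\psi$.

By the long exact sequence for multiplication by $2^n$, the group $H[2^n]$ is a quotient of $H^0(\mathbb Q,T(2)/2^n)\subset(\mathbb Z/2^n)^2$. So it is generated by two elements, and $\psi(H[2^n])$ has at most four elements. Finally, $H_{\rm tors}$ is the increasing union of the groups $H[2^n]$. ∎

### Step 3. Values of $\psi$

The functions $x$ and $x+1$ have even divisors, so $\{-1,x\}$ and $\{-1,x+1\}$ are torsion elements of $K$. Lift these two elements and $\alpha$ to $\xi_1,\xi_2,\tilde\alpha\in K_2(E)$. Then $\xi_1$ and $\xi_2$ are torsion.

We evaluate their Chern classes by (c). At $P$, the functions $w$, $h$ and $x+1$ take the value $1$, and $x=y^2/((x+1)(x+u^2))$ is a square in $\mathbb Q((t))$. So all three classes vanish at $P$. At $Q$ we have $x=-u^2$, $w=1$ and $h=1+u$. Hence
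$$\psi\rho(\xi_1)=(-1,-1),\qquad \psi\rho(\xi_2)=(-1,1-u^2),\qquad \psi\rho(\tilde\alpha)=(-1,1+u).$$

Now assume $(*)$. The class $(-1,-1)$ has trivial residues. It is nonzero, since modulo 2 it is the Brauer class of Hamilton's quaternions. The class $(-1,1-u^2)$ has a nontrivial residue by $(*)$. So these two classes generate a group of order four, and by Lemma 1 this group is all of $\psi(H_{\rm tors})$.

### Step 4. Conclusion

Suppose that $\rho(\tilde\alpha)\in 2H+H_{\rm tors}+\rho(\beta)$, where $\beta\in K_2(E)$ comes from $K_2(\mathcal E)$. Applying $\psi$ gives
$$(-1,1+u)=a\,(-1,-1)+b\,(-1,1-u^2)+\psi\rho(\beta),\qquad a,b\in\{0,1\}.$$
By properness, $P$ and $Q$ extend to sections of $\mathcal E$. So $\psi\rho(\beta)$ comes from $\mathcal H(\mathbb Z_{(p)})$ for every odd $p$.

Taking residues, we find that $(1+u)(1-u^2)^b$ has even valuation at every odd prime. Up to a square, this number is $1+u$ or $1-u$. This contradicts $(*)$ and proves Theorem A. ∎

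## 4. The Selmer group

From now on $u$ is admissible. Put $V=T\otimes\mathbb Q_2$ and $A=V/T=E[2^\infty](-1)$. The space $H^1_f(\mathbb Q_p,V)$ consists of the unramified classes for odd $p$, consists of the crystalline classes for $p=2$, and is zero for $p=\infty$. Its image in $H^1(\mathbb Q_p,A)$ is denoted $H^1_f(\mathbb Q_p,A)$. These local conditions define $\mathrm{Sel}=H^1_f(\mathbb Q,A)$.

**Theorem B** ([DGJK, Theorem 2]). *Let $S$ be the set of primes dividing $u^2-1$, and $S'$ the set of primes $p\equiv1\pmod4$ dividing $u$. Then $\mathrm{Sel}[2]$ is in bijection with the pairs $(D,D')$ of positive squarefree integers, with prime factors in $S$ and $S'$ respectively, such that:*

- *$D'$ is a square modulo every $p\in S$;*
- *$2^{\operatorname{ord}_pD'}D$ is a square modulo every $p\in S'$;*
- *$D\equiv1\pmod 8$.*

The proof in [DGJK] tests a general cocycle against inertia and then Frobenius, case by case. As in classical 2-descent, it is quicker to find the order of each local condition and then exhibit generators.

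For a field $k\supset\mathbb Q$, identify $H^1(k,E[2])$ with $(k^\times/k^{\times2})^2$. In this section $(D,D')$ denotes the homomorphism $\chi_DP+\chi_{D'}P'$, where $\chi_D:G_k\to\mathbb Z/2$ is the character of $k(\sqrt D)$. We have an exact sequence
$$0\to A^{G_k}/2\xrightarrow{\ \delta\ }H^1(k,E[2])\to H^1(k,A)[2]\to0. \tag{4.1}$$
Let $L_p\subset H^1(\mathbb Q_p,E[2])$ be the preimage of $H^1_f(\mathbb Q_p,A)$.

**Lemma 2.** *$L_p$ has order $4$ for finite $p$, and $L_\infty$ has order $2$.*

*Proof.* Put $G=G_{\mathbb Q_p}$, $d=\dim V^G$ and $f=\dim H^1_f(\mathbb Q_p,V)$. The group $A^G$ is the sum of $(\mathbb Q_2/\mathbb Z_2)^d$ and a finite group, and its 2-torsion has order 4. So $A^G/2$ has order $2^{2-d}$. Also $H^1_f(\mathbb Q_p,A)\cong(\mathbb Q_2/\mathbb Z_2)^f$. By (4.1), $\#L_p=2^{2-d+f}$.

For odd $p$, the numbers $d$ and $f$ are the dimensions of the kernel and cokernel of $\mathrm{Frob}-1$ on the inertia invariants of $V$, so $f=d$. For $p=2$ we have $f-d=\dim D_{\rm dR}(V)/\mathrm{Fil}^0$ [BK, Cor. 3.8.4]. This is zero, since $D_{\rm dR}(V)=H^1_{\rm dR}(E/\mathbb Q_2)$. For $p=\infty$ we have $d=1$ and $f=0$. ∎

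*Proof of Theorem B.* We use two kinds of elements of $L_p$.

**The image of $\delta$.** Let $\chi$ be the 2-adic cyclotomic character. Suppose $R\in E(k)[2^\infty]$ is also invariant in $A$, and choose $R'$ with $2R'=R$. Then $\delta(R)$ is the cocycle
$$\sigma\mapsto\chi(\sigma)^{-1}\sigma R'-R'=(\sigma R'-R')+\tfrac12\big(\chi(\sigma)^{-1}-1\big)R .$$
The first term is the classical descent class $(x(R)+1,\,x(R))$, where a vanishing factor of $x(x+1)(x+u^2)$ is replaced by the product of the other two [Si, X.1.4]. If $2R=O$, the second term is $\chi_{-1}R$. Hence
$$\delta(P)=(-1,1),\qquad \delta(P')=(1-u^2,-1)(1,-1)=(1-u^2,1). \tag{4.2}$$
The tangent at $R_+$ is $y=(u+1)x$, so $2R_+=P$. If $\sqrt{-1}\in k$, then $\chi\equiv1\pmod4$ and $R_+\in A^{G_k}$. In that case $\chi(\sigma)\equiv1\pmod8$ exactly when $\sigma$ fixes $\sqrt2$, so the second term is $\chi_2P$. Hence
$$\delta(R_+)=(2(u+1),\,u)\qquad\text{if }\sqrt{-1}\in k. \tag{4.3}$$

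**Unramified classes.** Let $p$ be finite. Let $B\subset A$ be a divisible unramified submodule, so that $B$ is the image of an unramified subrepresentation $W\subset V$. The map $W/(\mathrm{Frob}-1)\to B/(\mathrm{Frob}-1)$ is onto, and unramified classes of $W$ lie in $H^1_f(\mathbb Q_p,V)$. So every unramified homomorphism with values in $B[2]$ lies in $L_p$. We choose $B$ as follows.

- At an odd prime of good reduction, take $B=A$.
- At an odd prime $p\mid u(u^2-1)$ the reduction is multiplicative. Take the points with nonsingular reduction. The node is $(-1,0)$ if $p\mid u^2-1$, so then $P\in B$. It is $(0,0)$ if $p\mid u$, so then $P'\in B$.
- At $p=2$, the substitution $x=4x'$, $y=8y'+4x'$ gives the model $y'^2+x'y'=x'^3+\frac{u^2}{4}x'^2+\frac{u^2}{16}x'$. Its reduction $\tilde E$ is smooth with four $\mathbb F_2$-points, hence ordinary. Take the kernel of reduction. It contains $P'$, since $x'(P')=-1/4$.

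In the last two cases the chosen subgroup of $E[2^\infty]$ is an unramified twist of $\mu_{2^\infty}$. So it is indeed unramified as a submodule of $A$.

**The local conditions.** Let $\varepsilon$ be a unit such that $\mathbb Q_p(\sqrt\varepsilon)$ is the unramified quadratic extension, with $\varepsilon=5$ for $p=2$. We have shown that the elements in each row below lie in $L_p$. They are independent because $u$ is admissible. By Lemma 2 they generate $L_p$.

| Place | Generators of $L_p$ | Condition for $(D,D')\in L_p$ |
|---|---|---|
| $\infty$ | $(-1,1)$ | $D'>0$ |
| $2$ | $(-1,1),\ (1,5)$ | $D\in\{\pm1\}$ and $D'\in\{1,5\}$, modulo squares |
| $p\nmid u(u^2-1)$ | $(\varepsilon,1),\ (1,\varepsilon)$ | $\operatorname{ord}_pD$ and $\operatorname{ord}_pD'$ are even |
| $p\mid u$, $p\equiv3\ (4)$ | $(-1,1),\ (1,\varepsilon)$ | $\operatorname{ord}_pD$ and $\operatorname{ord}_pD'$ are even |
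| $p\in S$ | $(1-u^2,1),\ (\varepsilon,1)$ | $D'$ is a square |
| $p\in S'$ | $(2,u),\ (1,\varepsilon)$ | $2^{\operatorname{ord}_pD'}D$ is a square |

**The global group.** Over $\mathbb Q$, formula (4.2) shows that $\delta$ is injective on $E[2]$. So $A^{G_{\mathbb Q}}$ has no element of order four, and
$$A^{G_{\mathbb Q}}=E[2]. \tag{4.4}$$
By (4.1), $\mathrm{Sel}[2]$ consists of the pairs of squarefree integers satisfying the table, modulo $(-1,1)$ and $(u^2-1,1)$.

The table forces the prime factors of $D$ into $S$ and those of $D'$ into $S'$. Since $D'>0$, the condition on $D'$ at 2 is then automatic, and the condition on $D$ at 2 is $D\equiv\pm1\pmod8$. The number $u^2-1$ is positive and congruent to $-1$ modulo 8. So each coset has exactly one member with $D>0$ and $D\equiv1\pmod 8$. The last two rows give the remaining conditions of the theorem. ∎

## 5. The Bloch–Kato formula

Let $\omega(n)$ count the primes dividing $n$, and let $\omega_j(n)$ count those congruent to $j$ modulo 4. Put
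$$F(u)=\log(4u)-\sum_{n\ge1}\binom{2n}{n}^2\frac{(4u)^{-2n}}{2n},\qquad q_u=\frac{L(E,2)}{(2\pi i)^2F(u)} .$$

**Corollary C.** *Let $u$ be admissible. Assume that $K_{\rm int}\otimes\mathbb Q$ has dimension one, that $q_u\in\mathbb Q^\times$, and that $\mathrm{Sel}$ is finite. Then the 2-part of the Bloch–Kato conjecture for $L(E,2)$ is equivalent to*
$$\operatorname{ord}_2q_u+2=2\omega_1(u)+\omega_3(u)+\omega(u^2-1)+\operatorname{ord}_2\#\mathrm{Sel}.$$

This is [DGJK, Theorem 3], under the same assumptions, with the unknown term $\operatorname{ord}_2\iota_{u,2}$ removed. For the Tamagawa factor at 2 we use the same published theorem as [DGJK], and claim no simplification of that step.

*Proof.* We first recall the conjecture. Let $M\subset K_{\rm int}\otimes\mathbb Q$ be the preimage of $H_{\rm tf}$ under the 2-adic regulator. By Theorem A, $M=\mathbb Z_{(2)}\alpha$; that is, $\iota_{u,2}:=[M:\mathbb Z_{(2)}\alpha]=1$. The real regulator maps $M$ onto $\mathcal R\cdot\mathcal D$ for a real number $\mathcal R$, where
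$$\mathcal D=\det H^1_{\rm dR}(\mathcal E/\mathbb Z_{(2)})\otimes\big(H^1(E(\mathbb C),(2\pi i)^2\mathbb Z)^+\big)^{-1}$$
and $\mathcal E$ is now the minimal model. Let $\tau_p$ be the Tamagawa factors of $T(2)$. The conjecture states that
$$\operatorname{ord}_2\frac{L(E,2)}{\mathcal R}=\operatorname{ord}_2\frac{\#\mathrm{Sel}\cdot\prod_{p\le\infty}\tau_p}{\#A^{G_{\mathbb Q}}\cdot\#A(2)^{G_{\mathbb Q}}}. \tag{5.1}$$

**The denominator.** Since $A(2)[4]\cong A[4]$, both groups have order 4 by (4.4).

**The real place.** All 2-torsion is real, so $H_1(E(\mathbb C),\mathbb Z)$ has a basis $\gamma^+,\gamma^-$ of eigenvectors for complex conjugation. Hence $A(2)^{G_{\mathbb R}}\cong\mathbb Q_2/\mathbb Z_2\oplus\mathbb Z/2$. The factor $\tau_\infty$ is the index of the divisible part of this group, so $\tau_\infty=2$.

**Odd primes.** Here $\tau_p$ is the number of Frobenius invariants in $\Phi(1)$, where $\Phi$ is the 2-part of the geometric component group of the Néron model. The discriminant is $16u^4(u^2-1)^2$. If $p\mid u^2-1$, then $\Phi=\mathbb Z/2$ and $\tau_p=2$. If $p\mid u$, the reduction $y^2=x^2(x+1)$ is split and $\Phi=\mathbb Z/4$. Frobenius then acts on $\Phi(1)$ as $p$, so $\tau_p=\gcd(4,p-1)$. At the other odd primes $\tau_p=1$.

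**The prime 2.** We use the theorem $C_{EP}(V)$ for ordinary representations [PR, C.2.9–C.2.10]; see also [Ve] for the underlying rank-one case. For an ordinary crystalline $V$ whose Hodge filtration jumps only in degrees 0 and 1, it says that $T$ and $T^*(1)$ have equal Tamagawa factors. The measure is the one defined by the lattice in $\det D_{\rm dR}(V)$ corresponding to $\det T$.

In our case $T^*(1)=T(2)$. The lattice is $\det H^1_{\rm dR}(\mathcal E/\mathbb Z_2)$, because the comparison isomorphism respects cup products and the class of a point. Since $H^1_f(\mathbb Q_2,V)=0$, the Tamagawa factor of $T$ is
$$\#A^{G_{\mathbb Q_2}}/\#\tilde E(\mathbb F_2)=\#A^{G_{\mathbb Q_2}}/4.$$
The submodule $B$ of §4 is Pontryagin dual to the 2-adic Tate module of $\tilde E$, so it has $\#\tilde E(\mathbb F_2)=4$ invariants. Inertia acts on $A/B$ through $\chi^{-1}$. So the only nonzero invariant of $A/B$ is its point of order two, which lifts to the invariant point $P$. Thus $\tau_2=8/4=2$.

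**The real regulator.** Let $e^\pm$ be the basis dual to $\gamma^\pm$. By Poincaré duality, $\det H^1_{\rm dR}(\mathcal E/\mathbb Z_{(2)})$ is generated by the class of a point, which is $\pm2\pi i\,e^+\wedge e^-$. So $\mathcal D$ is generated by $e^-/2\pi i$. The real regulator of $\alpha$ is the class on $E(\mathbb C)$ given by the periods of
$$\eta=i\,(\log|v|\,d\arg w-\log|w|\,d\arg v)$$
(see [DJZ, §3]). We may therefore take $\mathcal R=2\pi i\int_{\gamma^-}\eta$.

We compute this by the method of Deninger [De] and Rodriguez Villegas [RV]. The map $(v,w)$ is birational from $E$ to the curve (3.1), with inverse $x=\frac uv\cdot\frac{1-w}{1+w}$, $y=\frac{x+u^2}{v}$. Define a simple closed curve $\gamma$ on $E(\mathbb C)$ by
$$v=re^{i\theta},\qquad w=r^{-1}e^{i\theta},\qquad r^2+r^{-2}=4u+2\cos2\theta,\quad r>1,\quad 0\le\theta\le2\pi.$$
Jensen's formula gives
$$\frac1{2\pi i}\int_\gamma\eta=\frac1{2\pi}\int_0^{2\pi}\log r^2\,d\theta=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log(4u+2\cos s+2\cos t)\,ds\,dt=F(u).$$
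For the last equality, expand the logarithm: the mean of $(2\cos s+2\cos t)^m$ is $\binom{2n}n^2$ for $m=2n$, and $0$ for odd $m$.

The integral is nonzero because $r>1$. So $\gamma$ is nonzero in homology and, being simple, it is primitive. Complex conjugation reverses it, so $\gamma=\pm\gamma^-$. Hence $\mathcal R=\pm(2\pi i)^2F(u)$.

Substituting these values in (5.1) gives the corollary. ∎

## References

[ABLR] A. Alfarano, P. Bianucci, M. N. Lalín, B. Ringeling, *Machine learning the arithmetic of Boyd's Mahler measure conjectures*, arXiv:2608.00615.

[BK] S. Bloch, K. Kato, *L-functions and Tamagawa numbers of motives*, The Grothendieck Festschrift I, Birkhäuser, 1990.

[De] C. Deninger, *Deligne periods of mixed motives, K-theory and the entropy of certain $\mathbb Z^n$-actions*, J. Amer. Math. Soc. 10 (1997).

[DGJK] N. Dummigan, V. Golyshev, R. de Jeu, M. Kerr, *The 2-part of the Bloch–Kato conjecture, and indivisibility results, for $K_2$ of some elliptic curves*, arXiv preprint, May 2026.

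[DJZ] T. Dokchitser, R. de Jeu, D. Zagier, *Numerical verification of Beilinson's conjecture for $K_2$ of hyperelliptic curves*, Compositio Math. 142 (2006).

[GS] P. Gille, T. Szamuely, *Central Simple Algebras and Galois Cohomology*, Cambridge University Press, 2006.

[LJ] H. Liu, R. de Jeu, *On $K_2$ of certain families of curves*, Int. Math. Res. Not. (2015); arXiv:1402.4822.

[PR] B. Perrin-Riou, *Fonctions L p-adiques des représentations p-adiques*, Astérisque 229 (1995), Appendix C.

[RV] F. Rodriguez Villegas, *Modular Mahler measures I*, Topics in Number Theory, Kluwer, 1999.

[Si] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[So] C. Soulé, *K-théorie des anneaux d'entiers de corps de nombres et cohomologie étale*, Invent. Math. 55 (1979).

[Ta] J. Tate, *Relations between $K_2$ and Galois cohomology*, Invent. Math. 36 (1976).

[Ve] O. Venjakob, *On Kato's local ε-isomorphism conjecture for rank-one Iwasawa modules*, Algebra Number Theory 7 (2013).

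[We] C. Weibel, *Étale Chern classes at the prime 2*, Algebraic K-Theory and Algebraic Topology, Kluwer, 1993.
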